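\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dn}[1]{\|#1\|_{\mathcal D}}

\title{\textbf{Almost Periodic KP Waves from Tropical Limits}}
\author{Claude}
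\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the real regular theta function solutions of the Kadomtsev-Petviashvili
equation are dense in mean among all almost periodic functions on the plane that obey
the zero mass constraint. Density was known for doubly periodic functions. Our result
needs no smallness, smoothness or Diophantine hypothesis. The approximating curves lie
near a tropical limit, where sparse walls of line solitons shift a periodic wave
so that it keeps pace with incommensurable frequencies.
\end{abstract}

\section{Introduction}
\label{sec1}

Algebraic curves supply exact solutions to the {\em Kadomtsev-Petviashvili (KP) equation}
\begin{equation}
\label{eq:KP}
(4u_t-6uu_x-u_{xxx})_x \,=\, 3u_{yy},
\end{equation}
written here in the form KP-II that models waves in shallow water. For a real positive
definite $g\times g$ matrix $B$, consider the theta function
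\begin{equation}
\label{eq:theta}
\theta(z)\,=\,\sum_{n\in\ZZ^g}\exp\Bigl[-\tfrac12 n^TBn+i\,n^Tz\Bigr].
\end{equation}
If $B$ comes from a curve of genus $g$, then Krichever \cite{Kri77} gives vectors $U,V,W$ such that
\begin{equation}
\label{eq:solution}
u(x,y,t)\,=\,2\,\partial_x^2\log\theta(z+xU+yV+tW)
\end{equation}
solves (\ref{eq:KP}). By Dubrovin and Natanzon \cite{DN}, the real regular solutions in this
construction come from M-curves, which are real curves with $g+1$ ovals. We reserve the name
{\em finite-gap solution} for these and for their Galilean images $c+u(x+\frac32ct,y,t)$.
The pairs $(U_j,V_j)\in\RR^2$ are the {\em wave vectors} of the solution.

A finite-gap solution is almost periodic in $\bx=(x,y)$, and in general it is not periodic.
This paper determines which almost periodic waves can be approximated by such solutions. The question
underlies the use of theta functions as a nonlinear Fourier analysis of
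water waves \cite{DFS, Osb}. For periodic waves the answer is classical. Finite-gap solutions are dense, by
Marchenko and Ostrovskii \cite{MO} for the KdV equation, and by Krichever \cite{Kri89} for
doubly periodic KP-II data; see \cite[\S 7]{KN}. Beyond the periodic case, the results known to us
concern special classes, such as data assumed to have finite genus \cite{DS},
limits of infinite genus with restrictions on the gaps or amplitudes \cite{Dub, Lev}, and small waves with prescribed
wave vectors \cite{LYY}. The periodic theorem does not extend by passing to rational frequencies,
because two plane waves with different wave vectors are orthogonal, however close these vectors are.

We measure errors over the whole plane, with Weyl's seminorm
\[
\|f\|_r\,=\,\limsup_{L\to\infty}\,\sup_{\bx\in\RR^2}
\Bigl(\frac1{L^2}\int_{\bx+[0,L]^2}|f|^r\Bigr)^{1/r},\qquad 1\le r<\infty .
\]
Almost periodic functions are understood in the sense of Bohr. We write $\hat q(k,l)$ for the mean of
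$q\,e^{-i(kx+ly)}$. The pairs with $\hat q(k,l)\neq0$ are the {\em frequencies} of $q$.

\begin{theorem}
\label{thm:main}
Let $1\le r<\infty$. A real almost periodic function $q$ on $\RR^2$ is a limit in $\|\cdot\|_r$
of initial values of finite-gap solutions if and only if it obeys the zero mass constraint
\begin{equation}
\label{eq:mass}
\hat q(0,l)=0\quad\text{for all }\,l\ne0 .
\end{equation}
The wave vectors of these solutions can be chosen in any given dense subgroup $\Gamma\subseteq\RR^2$
that contains the frequencies of $q$.
\end{theorem}

\begin{example}[Three phases]
Fix the phases $x$, $\sqrt2x+y$ and $\sqrt3x+\sqrt5y$. Their wave vectors generate a dense group,
and (\ref{eq:mass}) is automatic. Theorem \ref{thm:main} says that the
finite-gap solutions which depend only on these three phases at $t=0$ are dense in the real space $L^r(\TT^3)$,
where $\TT=\RR/2\pi\ZZ$. The same holds on $\TT^d$, for $d\ge3$ and almost every choice of
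$d$ wave vectors.
\end{example}

The approximation persists in time. An {\em almost periodic solution} on $[0,T]$ is a real function $q$
for which there is a real $v$ with
\begin{equation}
\label{eq:system}
4q_t=6qq_x+q_{xxx}+3v_y,\qquad v_x=q_y,
\end{equation}
such that $q$, $v$ and the derivatives shown are almost periodic in $\bx$ and continuous in $t$ for the uniform norm.

\begin{corollary}
\label{cor:time}
For every almost periodic solution $q$ on $[0,T]$ and every $\e>0$, there is a finite-gap solution $u$
with $\|u(t)-q(t)\|_2<\e$ for all $t\in[0,T]$.
\end{corollary}

Our method rests on tropical limits. Agostini, Fevola, Mandelshtam and Sturmfels \cite{AFMS}
showed that the terms of a theta function which survive such a limit are read off from a Voronoi
decomposition; see also \cite{AG, Ich, Kod}. We degenerate only part of the curve, and we stop short of the limit.
The undegenerated part carries a wave with a long period $M$ which resembles $q$ locally.
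The degenerating part produces walls of line solitons, much more than $M$ apart.
Crossing a wall translates the periodic wave. This makes up for the phase
error accumulated since the previous wall.

Here is an outline. Section \ref{sec2} describes M-curves by slit domains
and gives estimates for $\theta$ that do not depend on the genus. Section \ref{sec3}
chooses the periods and the walls. In Section \ref{sec4} we construct the periodic wave,
with control on its spectral data as $M\to\infty$. Section \ref{sec5} attaches the walls to the curve.
Their influence on the other wave vectors must be cancelled exactly, and we add a few small
ovals for this purpose. Section \ref{sec6} evaluates the resulting theta function and completes the proofs.

\section{Slit Domains and Theta Functions}
\label{sec2}

A {\em configuration} $X$ is a finite set of disjoint compact horizontal segments $\sigma_1,\dots,\sigma_g$,
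called {\em slits}, in the upper half plane $\HH$. It has {\em radius} $K\ge1$ if the slits lie in $|\la|\le K$.
Let $\HH_X$ be their complement in $\HH$. The double of $\HH_X$ is an M-curve of genus $g$, with marked point
$\infty$ and local parameter $1/\la$. This model goes back to \cite{Kri89}.

A {\em potential} is a real function on $\HH$ that vanishes on $\RR$; we extend it by odd reflection.
We use the Dirichlet form $\langle f,f'\rangle=\int_\HH\nabla f\cdot\nabla f'$ and its norm $\Dn{f}$.
For $h\in\RR^g$, let $H_h=\sum_jh_j\varpi_j$ be the bounded potential that is harmonic in $\HH_X$
and equals $h_j$ on $\sigma_j$. Thus $\varpi_j$ is the harmonic measure of $\sigma_j$.
The matrix $B$ of the curve is given by
\[
Q(h)\,:=\,h^TB^{-1}h\,=\,\tfrac1{4\pi}\Dn{H_h}^2 .
\]
The maximum principle shows that $Q(h)=\sum_{0\le i<j\le g}C_{ij}(h_i-h_j)^2$ with $h_0=0$ and $C_{ij}\ge0$.
Hence the entries of $B$ are nonnegative. Poisson summation turns (\ref{eq:theta}) into
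\begin{equation}
\label{eq:gauss}
\theta(z)\,=\,{\rm const}\cdot\!\!\sum_{h\in z+2\pi\ZZ^g}\!\!e^{-Q(h)/2}\qquad\text{for }z\in\RR^g .
\end{equation}
These weights define a discrete Gaussian distribution, as in \cite{AA}. We write $\EE_z$ for its expectation.

Let $f$ be a potential that is harmonic near the slits. Its {\em floating correction} $f^*$
is the potential of least Dirichlet norm such that $f+f^*$ is constant on each slit. It is harmonic in $\HH_X$,
it has zero flux around each slit, and it is orthogonal to every potential that is constant on each slit.
For $f=\im\la^n$ we have $f+f^*=\im E_n$, where $E_n=\la^n+O(1/\la)$ is holomorphic in $\HH_X$. Put
\[
U^{(n)}_j=2\im E_n|_{\sigma_j},\qquad (U,V,W)=(U^{(1)},U^{(2)},U^{(3)}),\qquad E=E_2 .
\]
Since $E_1=\la$, the slit $\sigma_j$ has height $U_j/2$. The Abel map $A$ based at $\infty$ satisfies
\begin{equation}
\label{eq:abel}
\im A(\la)=\tfrac12B\varpi(\la),\qquad A(\la)=-\sum_{n\ge1}\frac{U^{(n)}}{n\la^n}\quad\text{for }|\la|>K .
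\end{equation}
For $z\in\RR^g$ put $\chi(\la;z)=\theta(z+A(\la))/\theta(z)$ and $m(\la)=\la+\partial_U\log\chi$,
where $\partial_U$ is the derivative in $z$ along $U$. We use the following classical facts.

\begin{itemize}
\item[(F1)] The function (\ref{eq:solution}) solves (\ref{eq:KP}), and
$(\partial_V+E)\chi=(\partial_U+\la)^2\chi+2(\partial_U^2\log\theta)\chi$ \cite{Kri77}.
\item[(F2)] The $g$ zeros of $\theta(z+A(\la))$ lie one on each slit. Thus $\chi\neq0$ on $\HH_X\cup\RR$ \cite{DN}.
\item[(F3)] For $\la\neq\mu$, the difference $m(\la)-m(\mu)$ equals a nonzero ratio of prime forms times
$\theta(z)\,\theta(z+A(\la)+A(\mu))/\bigl(\theta(z+A(\la))\,\theta(z+A(\mu))\bigr)$.
This is a confluent form of Fay's identity \cite[Chapter II]{Fay}.
\item[(F4)] The data above depend smoothly on the slits. If $\sigma_j$ shrinks to a point away from the other slits,
then $B_{jj}\to\infty$ and the other entries of $B$ converge. So $\theta$ and $E_n$ tend to those
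of the configuration without $\sigma_j$ \cite[Chapter III]{Fay}.
\end{itemize}

\begin{example}[$g=1$]
\label{ex:g1}
For a slit of small half-length $\ell$ at height $k/2$, we have $e^{-B/2}\sim\ell/(2k)$.
The solution is close to the linear wave $-2k\ell\cos(z+kx+\cdots)$. When several slits are all small,
their contributions add to first order. For a slit at small height $\eta$ over an interval $J$, we have
$Q(h)\sim|J|h^2/(4\pi\eta)$. This is a tropical limit. A single term dominates (\ref{eq:gauss}),
except where the phase is close to $\pi$. There we see a line soliton.
\end{example}

\begin{lemma}
\label{lem:move}
We have $\im E'>0$ on $\HH_X$. Every small perturbation of the wave vectors $(U_j,V_j)$
is realized by a small perturbation of the slits.
\end{lemma}

\begin{proof}
For real $c$, the differential $dE-c\,d\la$ has $2g+1$ zeros on the curve. By Rolle's theorem there are
two distinct zeros on the oval of each slit, and there is one on $\RR$. Hence all zeros are simple and none lies in $\HH_X$.
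So $E'$ takes no real value on $\HH_X$, which gives the first claim. It also follows that $dE$ and $d\la$ have no common
zero, so $E'$ has a pole at each endpoint of a slit.

The heights control $U$. It remains to see that the map from the $2g$ endpoints to $V$, at fixed heights, has rank $g$.
For a tangent vector in its kernel, the variation $\dot E$ is real on the boundary, vanishes at $\infty$, and
equals $-\dot\la_0E'$ plus a regular term at an endpoint $\la_0$. Thus $\dot E\,d\la$ is a real holomorphic
differential that determines the tangent vector. The kernel therefore has dimension at most $g$.
\end{proof}

\begin{lemma}
\label{lem:tube}
If $w\in\CC^g$ and $\|2B^{-1}\im w\|_{\ell^1}<1$, then $\theta(w)\ne0$.
\end{lemma}

\begin{proof}
The set of $b\in\RR^g$ such that $\theta$ has no zero on $\RR^g+ib$ is open and symmetric. Its components
are convex, by Bochner's tube theorem applied to $1/\theta$. By (F2), the component of $0$ contains
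$B\varpi(\la)/2$ for all $\la\in\HH_X$. As $\la\to\sigma_j$, the vector $\varpi(\la)$ tends to the $j$th unit vector.
\end{proof}

The entries of $B^{-1}U$ are positive, as the next proof shows. For $\xi\in\RR^g$ we define
\[
\|\xi\|_X=\max_j\frac{|(B^{-1}\xi)_j|}{(B^{-1}U)_j},\qquad Y_\xi(h)=\xi^TB^{-1}h .
\]

\begin{proposition}
\label{prop:bounds}
Let $X$ have radius $K$. The following hold on $\RR^g$, with constants that do not depend on $X$ or $g$.
\begin{itemize}
\item[(a)] $\|B^{-1}U\|_{\ell^1}\le K$ and $\|U^{(n)}\|_X\le n^2K^{n-1}$. Also $|\xi_j|\le\|\xi\|_XU_j$ and
$Q(\xi)\le K^2\|\xi\|_X^2$.
\item[(b)] $\EE_z\exp(Y_\xi-\EE_zY_\xi)\le\exp(5K^2\|\xi\|_X^2)$. For $n\ge2$ we have
\[ |\partial_{\xi_1}\cdots\partial_{\xi_n}\log\theta|\,\le\, C_nK^n\|\xi_1\|_X\cdots\|\xi_n\|_X . \]
\item[(c)] If the origin and the wave vectors are pairwise at least $1/M$ apart, then the oscillation of $\log\theta$
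is at most $CM^2K^4$, and $|\EE_zY_\xi|=|\partial_\xi\log\theta|\le CMK^3\|\xi\|_X$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $\la=|\la|e^{i\vartheta}$ with $|\la|>K$, formula (\ref{eq:abel}) gives
\begin{equation}
\label{eq:moments}
H_h(\la)\,=\,2\sum_{n\ge1}Y_{U^{(n)}}(h)\,\frac{\sin n\vartheta}{n|\la|^n}.
\end{equation}
Apply this to $\varpi_j>0$, and use $|\sin n\vartheta|\le n\sin\vartheta$. We obtain
$(B^{-1}U)_j>0$ and the bound for $U^{(n)}$. Comparison with the harmonic measure of the semicircle gives
\begin{equation}
\label{eq:semicircle}
\sum_j|\varpi_j(\la)|\,\le\,\frac4\pi\operatorname{artanh}\frac{K}{|\la|}.
\end{equation}
Letting $\la\to i\infty$ bounds $B^{-1}U$. The test function $2\im\la\cdot\min(1,K^2/|\la|^2)$ gives $Q(U)\le K^2$.
The last two bounds follow because $B$ has nonnegative entries.

(b) The right side of (\ref{eq:semicircle}) is below $1/2$ for $|\la|\ge3K$. By Lemma \ref{lem:tube} and (F3),
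the function $m(\la)=\la-(\partial_U^2\log\theta)/\la+\cdots$ is univalent there. The area theorem gives
$|\partial_U^2\log\theta|\le9K^2$. Hence the variance of $Y_U$, which equals $\partial_U^2\log\theta+Q(U)$,
is at most $10K^2$. Since $C_{ij}\ge0$, the FKG inequality \cite{FKG} shows that all covariances of the $h_j$ are
nonnegative. So $Y_\xi$ has variance at most $10K^2\|\xi\|_X^2$, for every $z$. Tilting the weights by $e^{sY_\xi}$ amounts to
translating $z$. Thus the same bound holds for the second derivative of $\log\EE_ze^{sY_\xi}$ at every real $s$.
This proves the first claim. It bounds the cumulants of $Y_\xi$, and the second claim follows by polarization.

(c) If all $|z_j|\le\pi$, then $Q(z)\le4\pi^2M^2(Q(U)+Q(V))\le CM^2K^4$, by comparing the terms with coefficient $C_{ij}$.
Moreover $e^{-Q(z)/2}\theta(0)\le\theta(z)\le\theta(0)$, by (\ref{eq:gauss}) and (\ref{eq:theta}).
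This bounds the oscillation. Interpolation with (b) bounds the first derivative.
\end{proof}

\section{Periods and Phase Slips}
\label{sec3}

The constraint (\ref{eq:mass}) is necessary, since (\ref{eq:solution}) is the $x$-derivative of an
almost periodic function. For the converse, we subtract the mean of $q$ and pass to a Bochner-Fej\'er sum.
So we may assume
\[
q(\bx)=F(\Omega\bx),\qquad \Omega=(\Omega_x\ \Omega_y)\in\RR^{d\times2}.
\]
Here the rows of $\Omega$ lie in $\Gamma$ and are linearly independent over $\ZZ$, and $F$ is a real trigonometric
polynomial on $\TT^d$ with $\hat F(n)=0$ whenever $n^T\Omega_x=0$.

Fix $r$ and $\e>0$. Our construction depends on a large integer $M$ through the scales
\begin{equation}
\label{eq:scales}
\delta=\frac1{8d},\qquad K=M^\alpha,\qquad\Lambda=K^{10},\qquad\eta=M^{-1-2\delta},\qquad\ell^2=M^{-1-\delta}.
\end{equation}
Constants may depend on all data fixed before $M$. The exponent in $M^{O(1)}$ is always absolute.
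We write $a\lesssim b$ if $a\le\Lambda^Cb$ for an absolute constant $C$ and all large $M$. We fix
$\alpha\in(0,\frac1{100})$ so small that all such powers $\Lambda^C$ below are $o(M^{\delta/(10r)})$.

\begin{proposition}
\label{prop:slips}
For infinitely many $M$ there exist the following data.
\begin{itemize}
\item[(a)] Numbers $k_0,l_0=(2\pi+o(1))/M$ and an integer $d\times2$ matrix $P$ such that
$\Omega'=P\operatorname{diag}(k_0,l_0)$ tends to $\Omega$. For each fixed $n\in\ZZ^d$ with $n^T\Omega_x=0$,
we have $n^T\Omega'_x=0$ for large $M$.
\item[(b)] Vectors $v_1,\dots,v_{4d}$ that generate $\ZZ^d$, signs $\varsigma_i$, and widths $\eta_i\in[\eta/8d,\eta]$,
such that
\[ \Omega=\Omega'-\sum_iv_i\ba_i^T,\qquad\text{where }\ \ba_i=2\eta_i\,(1,\,8\varsigma_i\Lambda). \]
\item[(c)] A family of $O(\Lambda^2)$ intervals $J_j^0$, each with a label $i(j)\in\{1,\dots,4d\}$ and with
center $4\varsigma_{i(j)}\Lambda$. Their half-lengths lie in $[\Lambda,2\Lambda]$ and differ pairwise by at least
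$3\Lambda^{-3/2}$, and
\[ |\Omega'\bd_i-2\pi v_i|\le\e,\qquad\text{where }\ \bd_i=\sum_{i(j)=i}\int_{J_j^0}(a^{-2},a^{-3})\,da . \]
\end{itemize}
\end{proposition}

The $i$th family of walls will have wave vector $\ba_i$. Crossing one of these walls will translate the wave
by $\bd_i$, which is nearly a period.

\begin{proof}
By Dirichlet's theorem, for infinitely many $M$ there is an integer matrix $P$ with
$2\pi P/M=\Omega+O(M^{-1-4\delta})$. This implies the last sentence in (a).

Consider the integer vectors within a given small distance of $\Omega(\RR^2)$. By recurrence, they occur at bounded
distance from every point of $\Omega(\RR^2)$. They span $\RR^d$, since no nonzero integer vector is orthogonal to $\Omega(\RR^2)$.
The parallelepiped on $d$ independent ones contains a basis of $\ZZ^d$. Hence there are a basis $b_1,\dots,b_d$ of $\ZZ^d$
and vectors $\mathbf b_n\in\RR^2$ with $|\Omega\mathbf b_n-2\pi b_n|\le\e/4$.

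Put $\mu(s)=\bigl(2s/(16-s^2),\,8s/(16-s^2)^2\bigr)$. The vectors $\mu(1)$ and $\mu(2)$ are linearly independent.
Let $(\nu_1,\nu_2)=L(\mu(1)+\mu(2))$ for a large constant $L$. Choose $d_1=\Lambda\nu_1+O(1)$ and $d_2=\nu_2+O(1)$
so that $d_1\Omega_x$ and $d_2\Omega_y$ are within $\e_1$ of $2\pi\ZZ^d$. Here $\e_1<\e/8$ is small in terms of the basis,
and the bounds $O(1)$ do not depend on $L$. Let $v^\pm$ be the integer vector nearest to $(d_1\Omega_x\pm d_2\Omega_y)/2\pi$.
The vectors $v_i$ with sign $\varsigma$ are $v^\varsigma\pm b_n$, for $n=1,\dots,d$. Set
\[
k_0=\frac{2\pi}M\Bigl(1+\frac{\eta d_1}\pi\Bigr),\qquad l_0=\frac{2\pi}M\Bigl(1+\frac{8\eta\Lambda d_2}\pi\Bigr).
\]
With $w_\pm=\sum_{\varsigma_i=\pm}(2\eta_i/\eta)\,v_i$, the equation in (b) says that $\Omega'-\Omega$ has the columns
$\eta(w_++w_-)$ and $8\eta\Lambda(w_+-w_-)$. Its solution is
$w_\pm=(d_1\Omega_x\pm d_2\Omega_y)/2\pi+O(M^{-2\delta})$. This is so close to $v^\pm$ that it is a convex combination of the
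$2d$ vectors $v_i$ of that sign, with weights at least $1/(4d)$. This proves (a) and (b).

For (c), it suffices to make $\bd_i=(d_1,\varsigma d_2)\pm\mathbf b_n+o(1)$ when $v_i=v^\varsigma\pm b_n$, because
$\Omega'-\Omega=O(\eta\Lambda)$. An interval of half-length $s\Lambda$ contributes
$(\mu_1(s)/\Lambda,\ \varsigma\mu_2(s)/\Lambda^2)$. So the vectors $\mu(s)$ should add up to a given vector of the form
$\Lambda^2(\nu_1+o(1),\nu_2+O(1))$. For large $L$ this equals $\Lambda^2(n_1\mu(1)+n_2\mu(2))$ with $n_1,n_2\in[1,2L]$.
Take $\lfloor n_1\Lambda^2\rfloor$ intervals with $s=1+O(\Lambda^{-1/2})$ and $\lfloor n_2\Lambda^2\rfloor$ with
$s=2-O(\Lambda^{-1/2})$. There is room for the required spacing. Now add or remove $O(\Lambda^{3/2})$ intervals
to make the first coordinate of $\bd_i$ correct up to $O(1/\Lambda)$. The second remains correct up to $O(\Lambda^{-1/2})$.
\end{proof}

From now on, $M$ runs through this sequence. We put $p(\bx)=F(\Omega'\bx)$. This function is doubly periodic, with
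frequencies in the lattice $\mathcal L=k_0\ZZ\times l_0\ZZ$.

\section{Periodic Waves with Bounded Spectrum}
\label{sec4}

We now approximate $p$ by a finite-gap solution of radius $K$, which is a small power of the period.
The walls will change $V$ slightly, and they have parameters of their own. The statement below
allows for both. In this section a slit may be a single point. Such slits are ignored in forming $\theta$ and $E_n$,
but $U^{(n)}_j$ is still defined for them.

\begin{proposition}
\label{prop:periodic}
There is an absolute constant $C_0$ such that the following holds for large $M$. Let $\mathcal C$ be a cube $[-1,1]^J$.
To each configuration $X$ of radius $K$ and each $\bc\in\mathcal C$ assign a point $\Theta\in\frac12\mathcal C$ and a real
sequence $\gamma$, continuously for the norm $|\gamma|=\sum_{n\ge1}n^2K^{n-1}|\gamma_n|$. Suppose that
$|\gamma|\le M^{-2C_0}$ whenever $\Theta=\bc$. Put $\tilde V=V+\sum_n\gamma_nU^{(n)}$. Then there exist $X,\bc,z$ such that
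$\Theta=\bc$, the vectors $(U_j,\tilde V_j)$ are distinct points of $\mathcal L$, and
\[
|\,2\,\partial_U^2\log\theta(z+xU+y\tilde V)-p(x,y)\,|\,\le\, M^{-C_0}\qquad\text{on }\RR^2 .
\]
\end{proposition}

We prescribe the low Fourier coefficients and show that the absence of distant slits forces the high ones to be small.
This idea is familiar from Hill's equation with a fixed period \cite{Poe}. We deform $p$ to zero through $\tau p$, for $\tau\in[0,1]$.

We begin with the formal Bloch solution. For any fixed $N_0$, there are
\[
\chi_0(\la;\bx)=1+\sum_{j=1}^{N_0}w_j(\bx)\la^{-j},\qquad E_0(\la)=\la^2+\sum_{j=1}^{N_0}f_j\la^{-j},
\]
with real numbers $f_j$ and real trigonometric polynomials $w_j$ in $\Omega'\bx$, such that
\begin{equation}
\label{eq:formal}
\bigl(\partial_y+E_0-(\partial_x+\la)^2-\tau p\bigr)\chi_0\,=\,O(\la^{-N_0}).
\end{equation}
Indeed, with $w_0=1$, the recursion is
$2\partial_xw_{j+1}=(\partial_y-\partial_x^2-\tau p)w_j+\sum_{i=1}^jf_iw_{j-i}$. It is solvable when the right side has
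mean zero in $x$. Since $p$ has mean zero in $x$, this holds for $j=0$, and for $j\ge1$ it is achieved by choosing $f_j$ and the $x$-mean of $w_j$.
We take $w_j$ of total mean zero. Only a fixed finite set of indices $n\in\ZZ^d$ occurs. We divide by $n^T\Omega'_x$ if this is nonzero, and otherwise by
$n^T\Omega'_y$. By Proposition \ref{prop:slips}(a), all coefficients are bounded uniformly in $M$ and $\tau$.
They vanish for $\tau=0$. We take $N_0=\lceil3C_0/\alpha\rceil$.

On $|\la|>K/4$ consider the map
\[
\Psi(\la)\,=\,\frac{\im E_0(\la)}{2\im\la}+i\im\la .
\]
It preserves horizontal lines and commutes with conjugation, and $\Psi-\la=O(K^{-2})$, with derivatives of order $j$ of size
$O(K^{-2-j})$. For $R\ge K/2$ let $G(R)$ be the region $\{|\Psi|>R\}\cup\{\infty\}$.
For $n=(k,l)\in\mathcal L$ with $k>0$, put $\la_n=l/(2k)+ik/2$. Only $O(M^2K^3)$ of these points lie in $|\la|\le K$.
So we can fix $R\in[K/2,3K/4]$ with $\bigl||\la_n|-R\bigr|>M^{-4}$ for all $n$. Let $S=\{n:|\la_n|<R\}$.

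Our unknowns are $\bc$, and $(a_n,\zeta_n)\in\RR\times\CC$ for $n=(k,l)\in S$. The slit $\sigma_n$ has center $a_n+ik/2$, half-length
$|\zeta_n|$ and phase $z_n=\arg\zeta_n$. Let $\mathbf l$ be the vector of the second coordinates $l$, and let
$u(\bx)=2\partial_U^2\log\theta(z+xU+y\,\mathbf l)$. This function has frequencies in $\mathcal L$. Our equations are
\begin{equation}
\label{eq:unknowns}
V+\Delta=\mathbf l,\qquad\hat u(n)=\tau\hat p(n)\ \text{ for }n\in S,\qquad\bc=\Theta,
\end{equation}
where $\Delta=\tau\sum_n\gamma_nU^{(n)}$. By (F4), they are continuous wherever the slits are disjoint.

\begin{lemma}
\label{lem:apriori}
Let $\rho=M^{-C_0}$; for $\tau=0$ we also allow any smaller $\rho>0$. Consider a solution of {\rm (\ref{eq:unknowns})}
whose slits are disjoint and avoid $G(R)$, and for which $v=u-\tau p$ satisfies $|v|\le\rho$. Then
the slits avoid the closure of $G(R)$, we have $|v|\le\rho/2$, and $|E-E_0|\le\rho^{1/2}$ on $G(R+M^{-12})$.
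\end{lemma}

\begin{proof}
By Proposition \ref{prop:bounds}(a), $\|\Delta\|_X\le\rho^2$ and $|\Delta_n|\le2K\rho^2$. The second bound extends to point slits by continuity.
Thus Proposition \ref{prop:bounds}(c) applies.
We extend $E$ and $\chi$ to $G(R)$ by reflection. The $L^2$ norm is taken for the probability measure on a period cell.
None of the exponents $O(1)$ below depends on $C_0$, which is chosen last.

\smallskip\noindent{\em Step 1: Polynomial bounds.} For $\la\in G(R+M^{-13})$, real $z$ and $\|\xi\|_X\le1$, we claim that
\begin{equation}
\label{eq:crude}
|E-E_0|+|\log\chi|+|\partial_\xi\log\chi|\,\le\, M^{O(1)}.
\end{equation}
We may assume $\im\la\ge0$. The point $\la$ is joined to $\infty$ by a Harnack chain of $O(\log M)$ discs in $G(R)$.
Along this chain, a harmonic function or its conjugate varies by at most $O(\log M)$ times its Dirichlet norm.
Since $\Dn{\im(E-\la^2)}=O(K^2)$, this bounds $E-E_0$. Applied to $H_h$ with $h=B\varpi(\la)$, for which $H_h(\la)=Q(h)$, it gives
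$Q(\im A(\la))\le M^{O(1)}$. The function $\varpi_0=1-\sum_j\varpi_j$ is positive and harmonic on $G(R)$ and equals $1$ at $\infty$.
So $\varpi_0(\la)\ge M^{-O(1)}$ by Harnack's inequality.

Put $w=A(\la)+s\xi$, where $s\in\CC$ and $|s|\le\varpi_0/(4K)$. By Lemma \ref{lem:tube}, the function
\[
\omega\ \mapsto\ \log\theta(z+\re w+\omega\im w)-\log\theta(0)
\]
is holomorphic for $|\omega|\le1+\varpi_0/2$. Its real part is at most $2Q(\im w)$, by analytic continuation of (\ref{eq:gauss}).
Its value at $0$ is bounded by Proposition \ref{prop:bounds}(c). The Borel-Carath\'eodory inequality bounds its value at $\omega=i$
by $M^{O(1)}$. Cauchy's estimate in $s$ now gives (\ref{eq:crude}).

\smallskip\noindent{\em Step 2: Diagonalization.} We regard $\chi$ as a periodic function of $\bx$, by substituting $z+xU+y\,\mathbf l$.
Let $T=\partial_y+E-(\partial_x+\la)^2-\tau p$. By (F1) and (\ref{eq:crude}),
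\begin{equation}
\label{eq:heat}
T\chi=(v+\partial_\Delta\log\chi)\,\chi,\qquad|\partial_\Delta\log\chi|\le M^{O(1)}\rho^2 .
\end{equation}
Suppose that $|E-E_0|\le1$ at $\la$. For $m=(k,l)\in\mathcal L$ let $\be_m=e^{i(kx+ly)}$. We define a diagonal operator $D$
and two operators $Z,Z'$, which are truncations of Sato's dressing operator:
\[
\begin{array}{lll}
D_m=E+il-E_0(\la+ik), & Z\be_m=Z'\be_m=\chi_0(\la+ik)\,\be_m & \text{if }|\la+ik|>K/4,\\[2pt]
D_m=E+il-(\la+ik)^2, & Z\be_m=\be_m,\ \ Z'\be_m=(1-\tau p/D_m)\,\be_m & \text{otherwise.}
\end{array}
\]
In the second case $\re D_m=|\la+ik|^2-|\la|^2+O(1)\le-K^2/6$. In the first case
\begin{equation}
\label{eq:symbol}
\re D_m\,=\,\re D_0+(1+o(1))\,k\,(2\im\la+k),
\end{equation}
because $\re E_0(a+ib)$ is even in $b$ and has $b$-derivative $-(2+o(1))b$ outside the disc of radius $K/4$.
The matrices of $Z-1$ and $Z'-1$ have absolute row and column sums $O(1/K)$. By (\ref{eq:formal}) we have $TZ=Z'D+Z''$,
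where $\|Z''\|\le\rho^2$. These operators shift frequencies by bounded amounts, so $Z$ and $Z'$ are invertible on $H^2$ as well as on $L^2$.
With $\psi=Z^{-1}\chi$, equation (\ref{eq:heat}) becomes
\begin{equation}
\label{eq:diag}
\|D\psi-Z'^{-1}vZ\psi\|_{L^2}\,\le\, M^{O(1)}\rho^2\,\|\psi\|_{L^2}.
\end{equation}

\smallskip\noindent{\em Step 3: Comparison with the formal solution.} Call $\la\in G(R+M^{-13})$ {\em good} if
$\im\la$ is at distance at least $M^{-14}$ from $\frac12k_0\ZZ$. Suppose that $\la$ is good and that $D_0=E-E_0$ satisfies $|D_0|\le M^{-16}$.
Then $|D_m|\ge M^{-15}$ for all $m\ne0$: use the real part if $k\ne0$, and the imaginary part if $k=0$.
Since $\|D\psi\|_{L^2}=O(\rho)\|\psi\|_{L^2}$, we conclude that $D_0=O(\rho)$, and that a multiple of $\chi$ is within
$M^{O(1)}\rho$ of $\chi_0$ in $L^2$. Every good point lies on a horizontal ray of good points, and $D_0\to0$ along this ray. By continuity,
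these conclusions hold at all good points.

Let $\Phi(\la)$ be $\log(\chi/\chi_0)$ minus its mean. It is holomorphic in $\la$. By (\ref{eq:crude}), $\Phi$ and its gradient in $\bx$ are
bounded by $M^{O(1)}$. With this gradient bound, an $L^2$ error of size $\rho^{1/2}$ implies a uniform error $o(1)$, so we can pass
between $\Phi$ and $e^\Phi$. Thus $\|\Phi\|_{L^2}\le M^{O(1)}\rho$ at good points. The functions $\log|D_0|$ and $\log\|\Phi\|_{L^2}$
are subharmonic. The good points fill all but a fraction $O(1/M)$ of the disc of radius $M^{-13}$ around any point of $G(R+M^{-12})$.
Averaging over this disc and using (\ref{eq:crude}), we find that, after rescaling $\chi$,
\begin{equation}
\label{eq:close}
|E-E_0|+\|\psi-\be_0\|_{L^2}\,\le\, M^{O(1)}\rho^{0.9}\qquad\text{on }G(R+M^{-12}).
\end{equation}

\smallskip\noindent{\em Step 4: The slits stay inside.} Suppose that the slit with index $n=(k,l)$ contains a point $\la_*$ with $|\Psi(\la_*)|=R$.
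Then $|\re\Psi(\la_*)|\ge M^{-4}$; say $\re\Psi(\la_*)>0$. Put $s=M^{-7}$. The points $\la_*+s$ and $\la_*+s+is$ lie in
$G(R+3M^{-12})$. By (\ref{eq:close}) and Cauchy's estimate, $\im E'=O(K)$ at the second point. By Lemma \ref{lem:move},
$\im E'$ is a positive harmonic function on the open half disc of radius $10s$ above $\la_*$, which meets no slit.
Its Poisson representation shows that $\im E$ increases by $O(Ks)$ between $\la_*$ and $\la_*+s$.
Now $\im E(\la_*)=(l-\Delta_n)/2$, so (\ref{eq:close}) gives $\im E_0(\la_*)=l/2+O(Ks)$.
Dividing by $k$, we get $|\Psi(\la_*)-\la_n|=O(KM^{-6})$. This contradicts the choice of $R$.

\smallskip\noindent{\em Step 5: The high Fourier coefficients.} We know that $\hat v$ vanishes on $\pm S$ and on the axis $k=0$.
Take $n=(k,l)\notin S$ with $k>0$. The horizontal segment of half-length $M^{-5}$ around $\Psi^{-1}(\la_n)$ lies in $G(R+M^{-12})$.
By (\ref{eq:close}) and the intermediate value theorem, it contains a point $\la$ with $\im\la=k/2$ and $\im E=l/2$.
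At this point $D_{-n}=\overline{D_0}$. So the coefficient of $\be_{-n}$ in $D\psi$ is at most $M^{O(1)}\rho^{1.8}$.
The coefficient of $\be_{-n}$ in $Z'^{-1}vZ\be_0$ is $\hat v(-n)+O(1/K)\sup|\hat v|$. Now (\ref{eq:diag}) and (\ref{eq:close}) give
\[
|\hat v(-n)|\,\le\, O(1/K)\sup|\hat v|+M^{O(1)}\rho^{1.8}.
\]
Hence $\sup|\hat v|\le M^{O(1)}\rho^{1.8}$. By Proposition \ref{prop:bounds}(b), the eighth derivatives of $v$ are at most $M^{O(1)}$.
Summing the Fourier series gives $|v|\le M^{O(1)}(\rho^{1.8})^{3/4}$. This is at most $\rho/2$ when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
Consider the bounded relatively open set of all $\tau$ and all unknowns for which $\bc$ is interior to $\mathcal C$, the slits are disjoint and
avoid the closure of $G(R)$, and $\sup|u-\tau p|<M^{-C_0}$. We claim that the solutions of (\ref{eq:unknowns}) in this set form a compact set.

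In a sequence of solutions, two slits cannot approach each other. They would lie on the same horizontal line, along which $\im E$ is monotone,
and $\im E$ would differ on them by at least $1/M$. Integrating over semicircles around the closing gap, we would get
$\Dn{\im(E-\la^2)}\to\infty$. But this norm is $O(K^2)$. Hence a limit of solutions is a solution with disjoint slits,
and Lemma \ref{lem:apriori} places it in our open set.

The Brouwer degree of (\ref{eq:unknowns}) is therefore independent of $\tau$. For $\tau=0$, repeated use of Lemma \ref{lem:apriori} gives
$E=\la^2$. Since $\im\la^2$ is constant on no horizontal segment in $\HH$, this forces $\zeta_n=0$ and $a_n=l/(2k)$.
Near this point we have $V_n=2ka_n+o(|\zeta|)$ and $\hat u(n)=-k\zeta_n+o(|\zeta|)$, as in Example \ref{ex:g1}. These equations do not involve $\bc$,
and the remaining equation can be deformed to $\bc=0$. So the degree is $\pm1$, and there is a solution with $\tau=1$.
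\end{proof}

\section{Soliton Walls}
\label{sec5}

Given a configuration $X$ of radius $K$, we enlarge it to a configuration $\tilde X$ of radius $7\Lambda$. Put $N=\lceil C_0/\alpha\rceil$.
The new slits depend on parameters $\bc=(c_j,c'_n)$ in $[-1,1]$, with one $c_j$ for each interval of Proposition \ref{prop:slips}(c),
and with $n=1,\dots,N$.

The {\em wall slits} lie over the intervals $J_j=J_j^0+c_j\Lambda^{-3/2}$. These form two nested families. We stack each family over
the real axis, in order of decreasing length. The $j$th slit is placed at height $\eta_{i(j)}$ above the previous one, or above $\RR$ if it is the first.
The thin rectangle of that height under it is the $j$th {\em channel}. The two stacks have height $O(\Lambda^2\eta)$.

The {\em screen slits} have centers $\kappa_m=\Lambda e^{i\vartheta_m}$, where $\vartheta_m=\pi m/(N+2)$ for $m=1,\dots,N+1$.
Their half-lengths $\ell_m$ are given by
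\[
\ell_m^2\,=\,\ell^2\Bigl(1+\frac1{(N+2)^2}\sum_{n=1}^Nc_n'\,\frac{\sin(n+1)\vartheta_m}{\sin\vartheta_m}\Bigr)\ \in\ \bigl[\tfrac12\ell^2,\tfrac32\ell^2\bigr].
\]

We need two elementary constructions. First, cutoff functions supported near the new slits show the following.
\begin{itemize}
\item[($*$)] A potential with gradient at most $1$ near the stacks can be made zero on the wall slits by a correction of Dirichlet norm
$\lesssim\sqrt\eta$. A potential with Lipschitz constant $1$ along a screen slit can be made constant there by a correction of norm $O(\ell)$.
\end{itemize}
By (\ref{eq:scales}), any quantity $\lesssim\sqrt\eta$ is $o(\ell)$.

Second, let $b$ be the height of the floor of the $j$th channel, and let $\Sigma$ be the vertical half strip above the $j$th wall slit.
Define $\phi_j=0$ for $\im\la\le b$, and otherwise
\[
\phi_j(\la)\,=\,\frac{\im\la-b}{\im\la-b+\operatorname{dist}(\la,\Sigma)}
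\]
times a cutoff that drops from $1$ to $0$ between the distances $\Lambda/4$ and $\Lambda/2$ from $J_j$.
Then $\phi_j$ equals $1$ on the $j$th wall slit and those above it, and $0$ on all other slits. It is linear in the $j$th channel and constant in the
other channels. Its Dirichlet integral outside the $j$th channel is $O(\log M)$.

\begin{lemma}
\label{lem:vectors}
The wave vectors $(\tilde U,\tilde V)$ of $\tilde X$ satisfy the following, uniformly in $X$ and $\bc$.
\begin{itemize}
\item[(a)] Across the $j$th channel, $\tilde U$ increases by $2\eta_{i(j)}$ and $\tilde V$ by $2\eta_{i(j)}\beta_j$, where
\[ \beta_j=8\varsigma_{i(j)}\Lambda+2\Lambda^{-3/2}(c_j+o(1)). \]
\item[(b)] On the slits of $X$ we have $\tilde V=V+\sum_{n\ge1}\gamma_nU^{(n)}$, where $|\gamma_n|\le(2/\Lambda)^n$ and
\[ \gamma_n=\frac{\ell^2}{(N+2)\Lambda^n}\,(c_n'+o(1))\qquad\text{for }n\le N. \]
\end{itemize}
\end{lemma}

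\begin{proof}
Put $e=\im E$ and $\tilde e=\im\tilde E$. Let $\mathcal H$ be the space of potentials of finite norm that are constant on each slit of $\tilde X$.
The difference $\tilde e-e$ is orthogonal to $\mathcal H$. So it is the correction of least norm that makes $e$ constant on all slits,
and $\Dn{\tilde e-e}\lesssim\ell$ by ($*$). Since $\Dn{\im(E-\la^2)}=O(K^2)$, we also have
\begin{equation}
\label{eq:far}
E'(\la)=2\la+O(K^3/\Lambda^2)=2\la+o(\Lambda^{-3/2})\qquad\text{for }|\la|\ge\Lambda/4 .
\end{equation}

(a) Use $\langle\tilde e-e,\phi_j\rangle=0$. The $j$th channel contributes $|J_j|$ times the difference between $\beta_j$ and the mean of
$\re E'$ over the channel. The rest contributes $\lesssim\ell$. Now apply (\ref{eq:far}).

(b) On $K<|\la|<0.9\Lambda$, expand $\tilde e-e=\sum_{n\ne0}\gamma_n\im\la^n$. The bound on $\gamma_n$ follows from
$\Dn{\tilde e-e}=o(1)$. Put $f=\im(\la^2+\sum_{n\ge1}\gamma_n\la^n)$. Then $\tilde e-f$ extends from the half disc to a harmonic
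function on $\HH_X$ that decays at $\infty$ and has zero flux around each slit. It is thus the floating correction of $f$ for $X$.
This gives the formula for $\tilde V$.

To compute $\gamma_n$, consider the potential $w(\la)=\sum_m(w_m(\la)-w_m(\bar\la))$, where
\[
w_m(\la)\,=\,2\im\kappa_m\cdot\re\Bigl(\sqrt{(\la-\kappa_m)^2-\ell_m^2}-(\la-\kappa_m)\Bigr).
\]
It is harmonic off the screen slits and has zero flux, so it is orthogonal to $\mathcal H$. The function $\im\la^2+w_m$ is constant on the
$m$th screen slit. By (\ref{eq:far}), $e+w$ has Lipschitz constant $o(1)$ along that slit. Near $X$, the gradient of $w$ is $O(\ell^2/\Lambda)$.
So ($*$) and a cutoff around $X$ make $e+w$ constant on all slits at cost $o(\ell)$. Hence $w'=\tilde e-e-w$, which is orthogonal to $\mathcal H$,
has norm $o(\ell)$.

Let $G_n$ be $\im(\Lambda/\la)^n$ times a radial cutoff that rises from $0$ to $1$ between the radii $\Lambda/4$ and $\Lambda/2$. By Green's formula,
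the coefficient of $\im\la^n$ in $w'$ is $-\langle w',G_n\rangle/(\pi n\Lambda^n)$. By ($*$), $G_n$ is within $O(\ell)$ of $\mathcal H$.
So this coefficient is $o(\ell^2\Lambda^{-n})$. The coefficient of $\im\la^n$ in $w$ is
\[
2\Lambda^{-n}\sum_m\ell_m^2\sin\vartheta_m\,\sin(n+1)\vartheta_m+o(\ell^2\Lambda^{-n}).
\]
The vectors $(\sin n\vartheta_m)_m$, for $n=1,\dots,N+1$, are orthogonal, with squared length $(N+2)/2$. This gives the claim.
\end{proof}

We now apply Proposition \ref{prop:periodic} with the sequence $\gamma$ of Lemma \ref{lem:vectors} and with
\[
\Theta_j=c_j-\tfrac12\Lambda^{3/2}(\beta_j-8\varsigma_{i(j)}\Lambda),\qquad
\Theta_n'=c_n'-(N+2)\Lambda^n\gamma_n/\ell^2 .
\]
These functions are continuous and $o(1)$. If $\Theta=\bc$, then $\gamma_1=\cdots=\gamma_N=0$, and so $|\gamma|\le M^{-2C_0}$ by the choice of $N$.
We fix the resulting $X,\bc,z$ and discard the point slits. The wave vectors of $\tilde X$ now satisfy two exact conditions.
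On the slits of $X$ they lie in $\mathcal L$, and across the $j$th channel they increase by $\ba_{i(j)}$.

\section{The Tropical Limit}
\label{sec6}

We next evaluate the theta function $\tilde\theta$ of $\tilde X$. Its arguments are the phases $z'$ on the slits of $X$, the increments $s_j$ of the phase
across the channels, and the phases on the screen. Passing to increments is a unimodular change of coordinates.
The symbols $\theta,Q,U^{(n)},\EE$ continue to refer to $X$. We put
\[
[h]\,=\,\sum_{n\ge1}(2K)^{-n}\,|Y_{U^{(n)}}(h)| .
\]

\begin{lemma}
\label{lem:split}
There are a linear map $\xi(s)=\sum_{n\ge1}\xi_n(s)U^{(n)}$ and nonnegative quadratic forms $Q_1(s)$ and $Q_2(h,s)$ such that
\begin{equation}
\label{eq:split}
\tilde\theta\,=\,{\rm const}\cdot(1+O(\ell))\sum_{s'\equiv s\bmod2\pi}e^{-Q_1(s')/2}\ \theta(z'-\xi(s'))\ \EE_{z'-\xi(s')}\,e^{-Q_2(h,s')/2}
\end{equation}
for all real phases. They satisfy
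\begin{itemize}
\item[(a)] $0\le Q_1(s)-\sum_j|J_j|\,s_j^2/(4\pi\eta_{i(j)})\lesssim|s|^2$,
\item[(b)] $Q_2(h,s)\lesssim\ell^2([h]^2+|s|^2)$,
\item[(c)] $|\xi_n(s)|\le\Lambda^{-n}\|s\|_{\ell^1}$ and
$\bigl|(\xi_1,\xi_2)-\frac1{2\pi}\sum_js_j\int_{J_j}(a^{-2},a^{-3})\,da\bigr|\lesssim\sqrt\eta\,|s|$.
\end{itemize}
\end{lemma}

\begin{proof}
We start from (\ref{eq:gauss}) for $\tilde X$ and sum first over the screen coordinates. Logarithmic cutoffs between the radii $2\ell$ and $1$
show that the form of $\tilde X$ is at most $1/(2\log(1/2\ell))$ times the identity on these coordinates. By Poisson summation, this sum equals the
corresponding Gaussian integral up to a factor $1+O(\ell)$. What remains is $1/4\pi$ times the least Dirichlet integral of a potential that has
given values $h'$ on $X$, given increments $s$, and arbitrary constant values on the screen.

Let $f_s$ be the bounded potential that is harmonic off the wall slits and has the values prescribed by $s$ on them.
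Let $f_s^*$ be its floating correction for $X$, and let $\xi(s)$ be the vector of values of $f_s+f_s^*$ on $X$.
Put $h=h'-\xi(s)$. Write the minimizer as
\[
f_s+f_s^*+H_h+f,
\]
so that $f$ vanishes on $X$. The sum of the last three terms vanishes on the wall slits, so it is orthogonal to $f_s$.
These three terms are also orthogonal to each other. Hence the form equals $Q_1(s)+Q(h)+Q_2(h,s)$, where
$4\pi Q_1=\Dn{f_s}^2+\Dn{f_s^*}^2$ and $4\pi Q_2=\Dn f^2$. This proves (\ref{eq:split}).

The lower bound in (a) comes from the channels. The upper bound comes from the test function $\sum_js_j\phi_j$ and from
$\Dn{f_s^*}\lesssim|s|$. For (b), note that $f$ is the least correction, vanishing on $X$, that makes $f_s^*+H_h$ zero on the walls and
$f_s+f_s^*+H_h$ constant on the screen. By (\ref{eq:moments}), the relevant gradients are $\lesssim[h]+|s|$. Now use ($*$).

For (c), observe that $f_s=2\sum_n\xi_n(s)\im\la^n$ on $|\la|\le\Lambda$. By linearity, let $s$ be the $j$th unit vector.
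Then $0\le f_s\le1$, which gives the first bound. Consider a horizontal line just above both stacks, at height $\lesssim\eta$.
At points of this line that are at least $2\sqrt\eta$ from the ends of $J_j$, the function $f_s$ differs from the indicator of $J_j$ by
$\lesssim\sqrt\eta$. This follows from the maximum principle in a half disc of radius $\sqrt\eta$, based on the $j$th wall slit or on $\RR$.
Poisson's formula shows that, on $|\la|\le\Lambda$, the function $f_s$ differs by $\lesssim\sqrt\eta$ from
\[
\frac1\pi\im\int_{J_j}\frac{da}{a-\la}\,=\,\frac1\pi\sum_{n\ge1}\im\la^n\int_{J_j}a^{-n-1}\,da .\qedhere
\]
\end{proof}

By (a), the form $Q_1$ is a diagonal form of order $1/\eta$ plus a smaller term. This is the shape of the Riemann matrix in \cite[\S 2]{AFMS}.
Its Voronoi cell is a cube, and the walls correspond to the facets. Inside the cube a single term should survive.
The other factors in (\ref{eq:split}) also vary with $M$, so this requires proof.

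\begin{proposition}
\label{prop:between}
Let $z'=z+xU+y\tilde V$ on the slits of $X$, and let $s_j=\varphi_{i(j)}$, where $|\varphi_i|\le\pi-2M^{-\delta}$ for $i=1,\dots,4d$.
Then, uniformly in $\bx$, $\varphi$ and the screen phases,
\[
2\,\partial_{\tilde U}^2\log\tilde\theta\,=\,p\Bigl(\bx-\frac1{2\pi}\sum_i\varphi_i\bd_i\Bigr)+o(1).
\]
\end{proposition}

\begin{proof}
Move the given point by $x'\tilde U$, for $x'\in[0,1]$. Then $s$ moves with speed $\lesssim\eta$, so all $|s_j|\le\pi-M^{-\delta}$.
The point $z''=z'-\xi(s)$ moves with velocity $U$, up to a vector of norm $\|\cdot\|_X\lesssim\eta$.

We first treat the expectation in the term $s'=s$. Let $\bar h=\EE_{z''}h$ and $\bar Q=Q_2(\bar h,s)$, both taken at $x'=0$.
Proposition \ref{prop:bounds}(c) gives $[\bar h]\lesssim M$, and so $\bar Q\lesssim\ell^2M^2\le M$.
Since $\sqrt{Q_2}$ is a seminorm, Lemma \ref{lem:split}(b) yields
\[
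|Q_2(h,s)-\bar Q|\,\lesssim\,\ell^2M\,(1+[h-\bar h])^2\,=\,M^{-\delta}(1+[h-\bar h])^2 .
\]
By Proposition \ref{prop:bounds}(b), the random variable $[h-\EE_{z''}h]$ is sub-Gaussian with bounded parameter, and
$[\EE_{z''}h-\bar h]\lesssim1$. Therefore
\begin{equation}
\label{eq:expect}
\bigl|\log\EE_{z''}e^{-Q_2(h,s)/2}+\bar Q/2\bigr|\,\lesssim\, M^{-\delta}\qquad\text{for }x'\in[0,1].
\end{equation}

Now compare the term $s'=s+2\pi n$, for an integer vector $n\ne0$, with the term $s'=s$. We have $s_j'^2-s_j^2\ge4\pi M^{-\delta}n_j^2$.
So the diagonal part of $Q_1$ lowers the logarithm of the term by at least $M^{-\delta}\eta^{-1}|n|^2=M^{1+\delta}|n|^2$.
The rest of $Q_1$ raises it by $\lesssim|n|^2$. The factor $\theta$ raises it by $\lesssim M|n|$, by Proposition \ref{prop:bounds}(c).
The expectation raises it by $\lesssim M$, by (\ref{eq:expect}) and $Q_2\ge0$. Hence all terms with $n\neq0$ together are
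at most $e^{-M}$ times the term $s'=s$.

It follows that $\log\tilde\theta+Q_1(s)/2-\log\theta(z'')$ is constant for $x'\in[0,1]$, up to an error $\lesssim M^{-\delta}$.
Its third derivative is $\lesssim1$, by Proposition \ref{prop:bounds}(b) for $X$ and for $\tilde X$. By interpolation, its second derivative is
$\lesssim M^{-\delta/3}$. The second derivative of $Q_1(s)$ is $\lesssim\eta$. Thus
\[
\partial_{\tilde U}^2\log\tilde\theta\,=\,\partial_U^2\log\theta\,(z'-\xi(s))+o(1).
\]
We have $\|s\|_{\ell^1}=O(\Lambda^2)$. Lemma \ref{lem:split}(c) gives
$\|\xi(s)-\xi_1U-\xi_2\tilde V\|_X=O(K^2/\Lambda)$. Replacing $\xi(s)$ by $\xi_1U+\xi_2\tilde V$ therefore changes the right side by
$O(K^5/\Lambda)=o(1)$. Moreover $(\xi_1,\xi_2)=\frac1{2\pi}\sum_i\varphi_i\bd_i+o(1)$, since passing from $J_j^0$ to $J_j$ changes $\bd_i$ by $O(\Lambda^{-3/2})$.
The claim now follows from Proposition \ref{prop:periodic}.
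\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Xi$ be the matrix whose rows are $(k_0,0)$, $(0,l_0)$, the $4d$ vectors $\ba_i$, and the wave vectors of the screen slits.
Every wave vector of $\tilde X$ is an integer combination of these rows. So the finite-gap solution of $\tilde X$, with phases $z$ on $X$ and zero elsewhere, has initial value
$u(\bx)=\tilde F(\Xi\bx)$. Here $\tilde F$ is $2\partial_{\tilde U}^2\log\tilde\theta$, viewed on the torus
$\TT^2\times\TT^{4d}\times\TT^{N+1}$ with coordinates $(k_0x,l_0y)$, $\varphi$ and the screen phases.
The integer matrix $\Pi=(P,-v_1,\dots,-v_{4d},0)$ maps this torus to $\TT^d$. By Proposition \ref{prop:slips}(b), $\Pi\,\Xi=\Omega$.

Propositions \ref{prop:between} and \ref{prop:slips}(c) show that
\[
\tilde F\,=\,F\Bigl(\Omega'\bx-\frac1{2\pi}\sum_i\varphi_i\,\Omega'\bd_i\Bigr)+o(1),\qquad\text{and so}\qquad|\tilde F-F\circ\Pi|\le C_F\,\e,
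\]
unless some $\varphi_i$ is within $2M^{-\delta}$ of $\pi$. The constant $C_F$ depends only on $F$ and $d$.
Everywhere we have $|\tilde F|=O(\Lambda^2)$, by Proposition \ref{prop:bounds}(b). In the plane, the exceptional set consists of $4d$ periodic families of
strips, and it has density $O(M^{-\delta})$. Consequently,
\[
\|u-q\|_r\,\le\, C_F\,\e+O(\Lambda^2M^{-\delta/r})\,=\,C_F\,\e+o(1).
\]

It remains to move the wave vectors into $\Gamma$. Fix a large $M$. The $v_i$ generate $\ZZ^d$, so $\Pi$ becomes a coordinate projection after a
unimodular change of basis. The rows of $\Omega$ lie in the dense group $\Gamma$. Hence there are matrices $\Xi'$, arbitrarily close to $\Xi$,
with rows in $\Gamma$ and with $\Pi\,\Xi'=\Omega$. By Lemma \ref{lem:move}, the corresponding wave vectors belong to a configuration near $\tilde X$.
Its function $\tilde F$ is uniformly close to the old one, and the estimate persists.
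\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
The equation $v_x=q_y$ implies (\ref{eq:mass}). A finite-gap solution $u$ satisfies (\ref{eq:system}) with $v'=2\partial_x\partial_y\log\theta$ in place of $v$.
Indeed, the difference of the two sides of the first equation is independent of $x$, and it is the $x$-derivative of a bounded function.
Put $f=u-q$. The mean of $f(v'-v)_y$ equals the mean of $-(v'-v)_x(v'-v)$, which is zero. Subtracting the two equations and multiplying by $f$,
we find that $2\frac d{dt}\|f\|_2^2$ is the mean of $3q_xf^2$. Hence
\[
\|u(t)-q(t)\|_2\,\le\,\exp\bigl(\tfrac34T\sup|q_x|\bigr)\,\|u(0)-q(0)\|_2 .
\]
The constant does not depend on $u$, so Theorem \ref{thm:main} applies.
\end{proof}

We close by noting the limits of the method. Our approximations are uniformly accurate outside a set of small density, but they are large on the walls.
We do not know whether Theorem \ref{thm:main} holds for the uniform norm. The proof also uses the positivity of (\ref{eq:gauss}) for M-curves throughout,
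so it does not apply to the KP-I equation.

\end{document}
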